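\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bM{\mathbb{M}}
\newcommand\bY{\mathbb{Y}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cY{\mathcal{Y}}
\newcommand\Div{\operatorname{div}}

\begin{document}

\title[Degenerate parabolic equations]{A short proof of the Sobolev estimates
for divergence form parabolic equations with quadratic degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K65, 35D30, 35R05}
\keywords{Degenerate parabolic equations, partially BMO coefficients, mixed
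norms, Muckenhoupt weights}

\begin{abstract}
We give a short proof of the theorem of Dong and Ryu on the solvability, in
weighted mixed-norm Sobolev spaces, of divergence form parabolic equations in
the half space with leading coefficients $x_d^2a_{ij}$. After one change of the
unknown, an energy inequality applies directly to the equation with variable
coefficients and gives a zeroth-order bound at each time. The only result used
from the $L_p$ theory is the unweighted one for uniformly parabolic equations
with coefficients depending on $(t,x_d)$. The proof also removes two hypotheses
of the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short proof of the main theorem of Dong and Ryu
\cite[Theorem 2.6]{DR}. It concerns the equation
\begin{equation}\label{main}
a_0u_t-x_d^2D_i(a_{ij}D_ju)+x_db_iD_iu+x_dD_i(\hat b_iu)+cu+\lambda c_0u
=D_iF_i+f
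\end{equation}
in $\Omega_T:=(-\infty,T)\times\bR^d_+$, where $\bR^d_+:=\{x\in\bR^d:x_d>0\}$,
$T\in(-\infty,\infty]$, and $\lambda\ge0$. The coefficients are real and
measurable, with
\begin{gather}
\nu|\xi|^2\le a_{ij}\xi_i\xi_j,\qquad |a_{ij}|\le\nu^{-1},\label{ellip}\\
|b_i|,|\hat b_i|,|c|\le K,\qquad K^{-1}\le a_0,c_0\le K.\label{bound}
\end{gather}
The matrix $a=(a_{ij})$ need not be symmetric. On each ball it is close in mean
to a matrix depending on $(t,x_d)$ whose $(d,d)$ entry depends on only one of
these variables.

The theorem gives unique solvability with a power weight $x_d^{\theta-1}$ in
space and a Muckenhoupt weight in time. It covers all $\theta$ when $\lambda$
is large, and all $\lambda\ge0$ when $\theta$ lies in an interval determined by
the coefficients. We prove both parts, with two hypotheses removed: $c_0$ may
be merely measurable, and the relative radius $\rho_0$ of the balls need not be
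close to $1$.

We now describe the argument and the plan of the paper. The theorem is stated
in Section \ref{sec_main}. In Section \ref{sec_apriori}, we pass to
$x_d^{\theta/p}u$, the vector fields $x_dD_i$, and the measure $dx/x_d$. In
these terms the frozen drifts are divergence free, and the condition on
$\theta$ says exactly that the frozen potential is positive. An energy
inequality then gives exponential decay in time for the equation itself, and so
a pointwise bound by a maximal function. This bound serves for all time
exponents and weights at once. In Section \ref{sec_simple}, we recall the
unweighted theorem of Dong and Kim \cite{DK11} and deduce a reverse H\"older
inequality. In Section \ref{sec_bmo}, we use these to solve the equation with
$\lambda c_0$ replaced by $\Lambda a_0$, where $\Lambda$ is large. The
difference between the two problems is a zeroth-order term, which the energy
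inequality controls.

The spaces used here were studied systematically by Krylov \cite{K99}, and we
refer to \cite{DR} for the history of \eqref{main}. The only earlier proof of
the theorem that we know is the original one. It first develops a full theory
for degenerate equations with frozen coefficients, using Hardy's inequality, a
shear of coordinates, exhaustion by strips, a ``crawling of ink spots'' lemma,
and complex interpolation. It then perturbs the coefficients, using a
Gagliardo--Nirenberg inequality and a partition of unity with small gradients.
We do not need that intermediate theory or the subsequent perturbation. The
original proof also uses a time-weighted estimate for nondegenerate equations,
which is outlined in \cite[Remark 3.7]{DR} as an adaptation of the
time-fractional results in \cite{DK23}. We prove the estimate that we need in
full (Lemma \ref{lem_flat}), and this is our only level set argument. Among
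later works, \cite{DR2} treats the nondivergence form equations, again with
$\rho_0$ close to $1$, and \cite{KR} treats elliptic equations with large
$\lambda$ that degenerate only in the normal direction.

Several devices are borrowed. Conjugation by a power of $x_d$ (with a different
exponent), the test function $|u|^{p-2}u$, the change of variable that removes
$a_0$, duality, and extrapolation all appear in \cite{DR}. The logarithmic
variable is classical for Euler equations and is also used in \cite{KR}. The
added variable in Lemma \ref{lem_rh} is Agmon's idea, as used in \cite{K07}.
Lemma \ref{lem_flat} follows the method of Caffarelli and Peral \cite{CP}, in
the form developed by Shen \cite{S} and by Auscher and Martell \cite{AM}. The
simplification comes from Lemma \ref{lem_zero} and the way it is combined with
the large-parameter problem.

Finally, we fix notation. Repeated indices are summed, $x=(x',x_d)$, and
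$p'=p/(p-1)$. A \emph{parabolic cube} is a set $Q=I\times C$, where
$C\subset\bR^d$ is a cube of side $\ell$ parallel to the axes and $I$ is an
interval of length $\ell^2$. The concentric open parabolic cube of side $2\ell$
is $2Q$. We write $\bM$ and $M$ for the uncentered maximal operators over
intervals and over open parabolic cubes, and $M_sh:=(M|h|^s)^{1/s}$. Constants
$N$ never depend on $\lambda$, $\Lambda$, $T$, or $\gamma_0$.

\section{Main result}\label{sec_main}

\subsection{Function spaces}

Let $p,q\in(1,\infty)$ and $\theta\in\bR$. Set
\[
L_{p,\theta}:=L_p(\bR^d_+,x_d^{\theta-1}dx),\qquad
H^1_{p,\theta}:=\{u:u,\,x_dDu\in L_{p,\theta}\}.
\]
A weight $\omega$ on $\bR$ belongs to $A_q$ if
$[\omega]_{A_q}:=\sup_I(\fint_I\omega)(\fint_I\omega^{1-q'})^{q-1}$ is finite,
where $I$ runs over bounded intervals. Put
\[
\bL(T):=L_q((-\infty,T),\omega\,dt;L_{p,\theta}),\qquad
\bH^1(T):=L_q((-\infty,T),\omega\,dt;H^1_{p,\theta}).
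\]
As in \cite{DR}, the space $\cH^1_{q,p,\theta,\omega}(T)$ is the closure of
$C_c^\infty((-\infty,T]\times\bR^d_+)$ in the norm
\[
\|u\|_{\bH^1(T)}+\inf\big\{\|x_d^{-1}F\|_{\bL(T)}+\|f\|_{\bL(T)}:
a_0u_t=D_iF_i+f\big\}.
\]
The function $a_0$ will depend only on $x_d$ or only on $t$. Equations are
understood in the sense of distributions. In the first case $a_0u_t$ means
$(a_0u)_t$, and in the second case the equation is first divided by $a_0$.

We use the following standard facts; see \cite[Chapter 7]{G} and
\cite[Theorems 2.2 and 2.5]{DK18}. Let $[\omega]_{A_q}\le K_0$. The constants
in (W1) and (W2) depend only on $d,q,K_0$.
\begin{itemize}
\item[(W1)] $\bM$ is bounded on $L_q(\bR,\omega\,dt)$, and $M$ is bounded on
$L_q(\bR^{d+1},\omega(t)\,dxdt)$.
\item[(W2)] There are $s\in(1,\sqrt q)$ and $\kappa\in(0,1)$ such that
$[\omega]_{A_{q/s^2}}\le N$ and $\omega(E)\le N(|E|/|Q|)^\kappa\omega(Q)$ for
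measurable subsets $E$ of a parabolic cube $Q$. Here
$\omega(E):=\int_E\omega(t)\,dxdt$.
\item[(W3)] (Rubio de Francia extrapolation.) There is $K_1=K_1(p,q,K_0)$ with
the following property. If two measurable functions on $\bR$ satisfy
$\|\phi\|_{L_p(\tilde\omega)}\le N_0\|\psi\|_{L_p(\tilde\omega)}$ whenever
$[\tilde\omega]_{A_p}\le K_1$, then
$\|\phi\|_{L_q(\omega)}\le4N_0\|\psi\|_{L_q(\omega)}$.
\end{itemize}

\subsection{Parabolic equations}

Fix any $\rho_0\in(0,1)$. A ball $B_\rho(x_0)$ is called \emph{admissible} if
$x_0\in\bR^d_+$ and $0<\rho\le\rho_0x_{0d}$.

\begin{assumption}[$\gamma_0$]\label{ass1}
For each admissible ball $B$ there is a matrix $[a]=[a]_B(t,x_d)$ satisfying
\eqref{ellip} such that
\begin{itemize}
\item $a_0$ and $[a_{dd}]$ both depend only on $x_d$, or both only on $t$;
\item $\fint_B|a-[a]|\,dx\le\gamma_0$ for all $t<T$.
\end{itemize}
\end{assumption}

The second assumption involves three numbers $n_b,n_{\hat b},n_c\in\bR$.

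\begin{assumption}[$\gamma_0$]\label{ass2}
Assumption \ref{ass1} holds with each $[a_{dd}]$ independent of $x_d$. In
addition, for each admissible ball $B$ there are functions
$[b_i],[\hat b_i],[c]$ of $(t,x_d)$, bounded by $K$, such that
\begin{itemize}
\item $[b_d]=n_b[a_{dd}]$, $[\hat b_d]=n_{\hat b}[a_{dd}]$, and
$[c]=n_c[a_{dd}]$;
\item $\fint_B\big(|b-[b]|+|\hat b-[\hat b]|+|c-[c]|\big)\,dx\le\gamma_0$ for
all $t<T$.
\end{itemize}
\end{assumption}

Up to a dimensional factor in $\gamma_0$, these follow from Assumptions 2.2 and
2.3 of \cite{DR}, respectively. Thus the next theorem, with $\rho_0=3/4$,
contains \cite[Theorem 2.6]{DR}.

\begin{theorem}\label{thm}
Let $T\in(-\infty,\infty]$, $p,q\in(1,\infty)$, $\theta\in\bR$, and
$[\omega]_{A_q}\le K_0$. Suppose that \eqref{ellip} and \eqref{bound} hold.

$(i)$ There are positive constants $\gamma_0,\lambda_0,N$, depending only on
$d,p,q,\theta,\nu,K,K_0,\rho_0$, such that the following holds under Assumption
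\ref{ass1} $(\gamma_0)$. For any $\lambda\ge\lambda_0$ and
$x_d^{-1}F,f\in\bL(T)$, equation \eqref{main} has a unique solution
$u\in\cH^1_{q,p,\theta,\omega}(T)$, and
\begin{equation}\label{est}
(1+\sqrt\lambda)\|u\|_{\bL(T)}+\|x_dDu\|_{\bL(T)}
\le N\Big(\|x_d^{-1}F\|_{\bL(T)}+\frac{\|f\|_{\bL(T)}}{1+\sqrt\lambda}\Big).
\end{equation}

$(ii)$ Suppose that $z^2+(1+n_b+n_{\hat b})z-n_c$ has real roots
$\alpha<\beta$ and that $\alpha p<\theta<\beta p$. Then, under Assumption
\ref{ass2} $(\gamma_0)$, the same conclusion holds for all $\lambda\ge0$. In
this case $\gamma_0$ and $N$ depend also on $n_b,n_{\hat b},n_c$.
\end{theorem}

\section{A priori estimates}\label{sec_apriori}

\subsection{Change of the unknown}

If $a_0$ depends on $t$, we divide the equation by $a_0$. This preserves the
assumptions, with new $\nu,K,\gamma_0$. So we assume that $a_0=a_0(x_d)$, and
then each product $a_0[a_{dd}]$ depends only on $x_d$ or only on $t$. If
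$T<\infty$, we reflect all coefficients, including the bracketed ones, across
$t=T$. The assumptions then hold for almost every $t\in\bR$, and we work on the
whole time axis until the last step of the proof.

Set
\[
X_i:=x_dD_i,\qquad d\mu:=x_d^{-1}dx,\qquad \sigma:=\theta/p,\qquad
v:=x_d^\sigma u,
\]
and let $\|\cdot\|_p$ be the norm of $L_p(\mu)$. Then
$\|u\|_{L_{p,\theta}}=\|v\|_p$. Since $X_ih\,d\mu=D_ih\,dx$, each $X_i$ is
antisymmetric with respect to $\mu$. By the identities
\[
x_d^2D_i(a_{ij}D_ju)=X_i(a_{ij}X_ju)-a_{dj}X_ju,\qquad
x_d^\sigma X_i(x_d^{-\sigma}h)=X_ih-\sigma\delta_{id}h,
\]
equation \eqref{main} is equivalent to
\begin{equation}\label{new}
(P+\lambda c_0)v=X_iG_i+g,\qquad G:=x_d^{\sigma-1}F,\quad
g:=x_d^\sigma f+(1-\sigma)G_d,
\end{equation}
where
\begin{gather*}
Pv:=a_0v_t-X_i(a_{ij}X_jv)+e_iX_iv+X_i(\hat e_iv)+e_0v,\\
e_i:=b_i+(1+\sigma)a_{di},\qquad \hat e_i:=\hat b_i+\sigma a_{id},\qquad
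e_0:=c-\sigma(a_{dd}+b_d+\hat b_d)-\sigma^2a_{dd}.
\end{gather*}

In case $(ii)$, define $[e_i],[\hat e_i],[e_0]$ by the same formulas from the
bracketed coefficients. They depend only on $(t,x_d)$. Moreover, $[e_d]$ and
$[\hat e_d]$ are constant multiples of $[a_{dd}]$, and
$[e_0]=(\sigma-\alpha)(\beta-\sigma)[a_{dd}]$. With
$\delta_0:=\nu(\sigma-\alpha)(\beta-\sigma)>0$, we therefore have, for each
admissible ball $B$,
\begin{equation}\label{structure}
\begin{gathered}
[e_i]\text{ and }[\hat e_i]\text{ are independent of }x_i\text{ for each }i,
\qquad [e_0]\ge\delta_0,\\
\fint_B\big(|e-[e]|+|\hat e-[\hat e]|+|e_0-[e_0]|\big)\,dx\le N\gamma_0.
\end{gathered}
\end{equation}
This is all that we use from Assumption \ref{ass2} beyond Assumption
\ref{ass1}.

We also fix an ordinary Whitney partition of unity on $\bR^d_+$. It consists of
balls $B_k$, with centers $x^k$ and radii $\rho_0x^k_d/3$, and functions
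$0\le\eta_k\in C_c^\infty(B_k)$ such that
\begin{equation}\label{partition}
\sum_k\eta_k=1,\qquad |X\eta_k|\le N,\qquad \sum_k1_{B_k}\le N,\qquad
N=N(d,\rho_0).
\end{equation}

\subsection{Density and duality}

Given $\Lambda\ge1$, let $Y^1_p$ be the space $H^1_{p,0}$ with the norm
$(\Lambda^{p/2}\|v\|_p^p+\sum_i\|X_iv\|_p^p)^{1/p}$. Let $Y^{-1}_p$ be the dual
of $Y^1_{p'}$, the pairing being integration against $\mu$. By the Hahn--Banach
theorem,
\[
\|h\|_{Y_p^{-1}}^p=\min\Big\{\sum_i\|G_i\|_p^p+\Lambda^{-p/2}\|g\|_p^p:
h=X_iG_i+g\Big\}.
\]
By uniform convexity the minimizer is unique and continuous in $h$, so it is
measurable in $t$ when $h$ is. Define
\[
\bY^{\pm1}_{q,p,\omega}:=L_q(\bR,\omega\,dt;Y_p^{\pm1}),\qquad
\cY_{q,p,\omega}:=\{v\in\bY^1_{q,p,\omega}:a_0v_t\in\bY^{-1}_{q,p,\omega}\},
\]
the latter with its natural norm. When $q=p$ and $\omega=1$, we write
$\bY_p^{\pm1}$ and $\cY_p$.

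\begin{lemma}\label{lem_dense}
$C_c^\infty(\bR\times\bR^d_+)$ is dense in $\cY_{q,p,\omega}$.
\end{lemma}

\begin{proof}
Cut off and then mollify in $t$. Mollification in $t$ commutes with
$a_0\partial_t$, and it converges in $\bY^{\pm1}_{q,p,\omega}$ by (W1) and
dominated convergence. So we may assume that $v\in C_c^\infty(\bR;Y^1_p)$.
Since $C_c^\infty(\bR^d_+)$ is dense in $Y_p^1$ \cite[Theorem 1.19]{K99}, such a
function is a limit in $C_c^1(\bR;Y_p^1)$ of finite sums
$\sum_j\chi_j(t)\phi_j(x)$ of test functions.
\end{proof}

For a bounded function $V$, regard $A=P+V$ as an operator from
$\bY^1_{q,p,\omega}$ to $\bY^{-1}_{q,p,\omega}$ with domain $\cY_{q,p,\omega}$.
It is closed, and by Lemma \ref{lem_dense} the test functions form a core.
Hence its Banach space adjoint is
\[
A^*\phi=-a_0\phi_t-X_j(a_{ij}X_i\phi)-\hat e_iX_i\phi-X_i(e_i\phi)+(e_0+V)\phi
\]
with domain $\cY_{q',p',\omega'}$. Here $\omega':=\omega^{1-q'}$ and
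$[\omega']_{A_{q'}}=[\omega]_{A_q}^{q'-1}$. After reversing time, $A^*$ has the
same form as $A$, and it inherits Assumption \ref{ass1} and \eqref{structure}.
We shall use two standard facts about closed, densely defined operators. If $A$
is bounded below and $A^*$ is injective, then $A$ is invertible. If $A^*$ is
invertible, then so is $A$, and $(A^{-1})^*=(A^*)^{-1}$.

\subsection{The zeroth-order estimate}

\begin{lemma}\label{lem_zero}
Let $p\ge2$, and let $V\ge\lambda/K$ be bounded and measurable. Suppose either
that $\lambda\ge\lambda_0$ with $\lambda_0$ sufficiently large, or that
$\lambda\ge0$ and \eqref{structure} holds with $\gamma_0$ sufficiently small. If
$w\in\cY_p$, $g\in L_p(\bR;L_p(\mu))$, and $(P+V)w=g$ for $t<S$, where
$S\le\infty$, then
\begin{equation}\label{zero}
\|w(t)\|_p\le\frac{N}{1+\lambda}\,\bM\big(\|g\|_p\big)(t)
\quad\text{for almost every }t<S.
\end{equation}
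The constants $\lambda_0,\gamma_0,N$ do not depend on $V$.
\end{lemma}

\begin{proof}
Put $y(t):=\int a_0|w(t)|^p\,d\mu$. As $p\ge2$, the map $w\mapsto|w|^{p-2}w$ is
continuous from $\bY^1_p$ to $\bY^1_{p'}$. By Lemma \ref{lem_dense}, it follows
that $y\in W^1_1(\bR)$ and $y'=p\langle a_0w_t,|w|^{p-2}w\rangle$. Test the
equation with $|w|^{p-2}w$, and set $W:=|w|^{p/2}$ and
$m_i:=(e_i-(p-1)\hat e_i)/p$. For almost every $t<S$ we obtain
\begin{equation}\label{energy}
\frac{y'}p+\frac{4(p-1)\nu}{p^2}\|XW\|_2^2+\frac\lambda K\|W\|_2^2+Z
\le\|g\|_p\|w\|_p^{p-1},
\end{equation}
where $Z:=\int\big(m_iX_i(W^2)+e_0W^2\big)\,d\mu$.

We claim that the last three terms on the left add up to at least
$\delta(1+\lambda)y$ for some constant $\delta>0$. For large $\lambda$ this
follows from $|Z|\le\varepsilon\|XW\|_2^2+N_\varepsilon\|W\|_2^2$.

Now suppose that \eqref{structure} holds, and let $[\,\cdot\,]_k$ denote the
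bracketed coefficients of $B_k$. Since $[m_i]_k$ is independent of $x_i$,
\[
\int[m_i]_kX_i(\eta_kW^2)\,d\mu=\int[m_i]_kD_i(\eta_kW^2)\,dx=0.
\]
Therefore
\begin{align*}
Z&=\sum_k\int\Big((m_i-[m_i]_k)X_i(\eta_kW^2)+(e_0-[e_0]_k)\eta_kW^2
+[e_0]_k\eta_kW^2\Big)\,d\mu\\
&\ge\delta_0\|W\|_2^2-N\sum_k\int_{B_k}\beta_kW(W+|XW|)\,d\mu,
\end{align*}
where $\beta_k:=|m-[m]_k|+|e_0-[e_0]_k|$ is bounded and has mean at most
$N\gamma_0$ on $B_k$. The radius of $B_k$ is comparable to $x_d$ on $B_k$, so
the Sobolev inequality with $r=2+2/d$ reads
\[
\Big(\fint_{B_k}W^r\,d\mu\Big)^{1/r}
\le N\Big(\fint_{B_k}(W^2+|XW|^2)\,d\mu\Big)^{1/2}.
\]
H\"older's inequality with exponents $2d+2$, $r$, $2$, together with
\eqref{partition}, gives
\[
Z\ge\delta_0\|W\|_2^2-N\gamma_0^{1/(2d+2)}\big(\|W\|_2^2+\|XW\|_2^2\big).
\]
The claim follows when $\gamma_0$ is small.

By \eqref{energy} and the claim, $z:=y^{1/p}$ satisfies
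$z'+\delta(1+\lambda)z\le N\|g\|_p$ on each component of $\{t<S:y(t)>0\}$. It
tends to zero at the left endpoint, whether or not that endpoint is finite.
Hence
\[
z(t)\le N\int_{-\infty}^te^{-\delta(1+\lambda)(t-\tau)}\|g(\tau)\|_p\,d\tau
\le\frac N{1+\lambda}\,\bM\big(\|g\|_p\big)(t).\qedhere
\]
\end{proof}

\section{Equations with simple coefficients}\label{sec_simple}

This section concerns uniformly parabolic equations in $\bR^{d+1}$. A matrix
$\bar a=\bar a(t,x_d)$ satisfying \eqref{ellip} is called \emph{simple} if
$\bar a_{dd}$ depends only on $t$ or only on $x_d$. We write
\[
\bar Lu:=u_t-\Div(\bar aDu),\qquad \cE u:=(|Du|^2+\lambda u^2)^{1/2}.
\]
Let $\cH^1_r$ be the space of $u$ such that $u,Du\in L_r(\bR^{d+1})$ and
$u_t\in L_r(\bR;W_r^{-1}(\bR^d))$.

\begin{theorem}[Dong and Kim \cite{DK11}]\label{thm_DK}
Let $\bar a$ be simple, $r\in(1,\infty)$, and $\lambda>0$. For any
$F,f\in L_r(\bR^{d+1})$, the equation $\bar Lu+\lambda u=\Div F+f$ has a unique
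solution $u\in\cH^1_r$, and
\[
\|\cE u\|_{L_r}\le N(d,r,\nu)\big(\|F\|_{L_r}+\lambda^{-1/2}\|f\|_{L_r}\big).
\]
\end{theorem}

This is the case of the main result of \cite{DK11} in which the mean
oscillations vanish. Any lower bound on $\lambda$ is removed by a parabolic
dilation, which preserves simple matrices.

If $F,f\in L_s\cap L_r$, then the solutions in $\cH^1_s$ and $\cH^1_r$ coincide.
Indeed, this holds for the heat equation, and the method of continuity along the
simple matrices $(1-\tau)I+\tau\bar a$ can be run in $\cH^1_s\cap\cH^1_r$.

\begin{lemma}\label{lem_rh}
Let $\bar a$ be simple, $1<s<r<\infty$, $\lambda\ge0$, and let $Q$ be a
parabolic cube. If $v,Dv\in L_s(2Q)$ and $\bar Lv+\lambda v=0$ in $2Q$, then
\[
\Big(\fint_Q(\cE v)^r\Big)^{1/r}
\le N(d,s,r,\nu)\Big(\fint_{2Q}(\cE v)^s\Big)^{1/s}.
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda=0$. Indeed, add a tangential variable $y$. The real
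and imaginary parts of $\tilde v:=ve^{i\sqrt\lambda y}$ solve the equation with
$\lambda=0$ and the simple matrix $\operatorname{diag}(1,\bar a)$, and
$|D_{y,x}\tilde v|=\cE v$.

By scaling, let $Q$ have side $1$. Take a test function $\phi(x)$ of integral
$1$ on the spatial cube of $2Q$. The equation gives
$|\frac d{dt}\int v\phi\,dx|\le N\int|Dv||D\phi|\,dx$. By this and the
Poincar\'e inequality in $x$, after subtracting a constant from $v$ we have
$\|v\|_{L_s(2Q)}\le N\|Dv\|_{L_s(2Q)}$.

By iterating over finitely many exponents and nested cubes, it now suffices to
prove the following. If $0<1/s-1/r<1/(d+2)$, if $v$ is a solution in an open
cube $Q'$, and if $\zeta\in C_c^\infty(Q')$, then
\[
\|\zeta v\|_{L_r}+\|D(\zeta v)\|_{L_r}\le N_\zeta R,\qquad
R:=\|v\|_{L_s(Q')}+\|Dv\|_{L_s(Q')}.
\]
The function $z:=\zeta v\in\cH^1_s$ satisfies $\bar Lz+z=\Div F+f$, where
\[
F:=-v\,\bar aD\zeta,\qquad f:=(\zeta_t+\zeta)v-\bar aDv\cdot D\zeta.
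\]
Let $\Gamma$ be the fundamental solution of $\partial_t-\Delta+1$. Both $\Gamma$
and $D\Gamma$ lie in $L_m(\bR^{d+1})$ for $1\le m<\frac{d+2}{d+1}$, so by Young's
inequality convolution with either maps $L_s$ into $L_s\cap L_r$. The formula
\[
z=\Gamma*\big(\Div(F+(\bar a-I)Dz)+f\big)
\]
thus gives $\|\zeta v\|_{L_r}\le N_\zeta R$. As $\zeta$ is arbitrary, we also get
$\|F\|_{L_r}\le N_\zeta R$. Next, $h:=\Gamma*f\in\cH^1_s$ satisfies
$\|Dh\|_{L_r}\le N_\zeta R$ and
\[
(\bar L+1)(z-h)=\Div\big(F+(\bar a-I)Dh\big).
\]
The field on the right lies in $L_s\cap L_r$. Theorem \ref{thm_DK} and the
observation after it yield $\|D(z-h)\|_{L_r}\le N_\zeta R$, which completes the
proof.
\end{proof}

\section{Equations with partially small mean oscillations}\label{sec_bmo}

We first treat the oscillation of the coefficients and the time weight
together, in the whole space.

\begin{lemma}\label{lem_flat}
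Let $p\in(1,\infty)$, and let $\omega$ be a bounded weight with
$[\omega]_{A_p}\le K_0$. There are $\gamma,N>0$, depending only on
$d,p,\nu,K_0$, with the following property. Let $\cD\subset\bR^d$ be open, and
let $a$ satisfy \eqref{ellip} on $\bR\times\cD$. Suppose that for every cube
$C\subset\bR^d$ there is a simple matrix $\bar a$ with
\begin{equation}\label{osc}
\int_{C\cap\cD}|a-\bar a|\,dx\le\gamma|C|\quad\text{for almost every }t.
\end{equation}
Let $u\in\cH^1_p$ vanish outside $\bR\times\cD$ and satisfy
$u_t-\Div(aDu)+\lambda u=\Div F+f$, where $\lambda>0$ and
$F,f\in L_p(\bR^{d+1})$. Then
\[
\|\cE u\|_{L_p(\omega)}\le N\big\||F|+\lambda^{-1/2}|f|\big\|_{L_p(\omega)}.
\]
\end{lemma}

\begin{proof}
Take $s$ and $\kappa$ from (W2) with $q=p$. Put $r:=2p/\kappa$,
$\varepsilon:=1/s-1/s^2$, and
\[
U:=\cE u,\qquad G:=|F|+\lambda^{-1/2}|f|,\qquad
H:=M_sG+\gamma^\varepsilon M_{s^2}U.
\]
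By (W1) and (W2), $M_s$ and $M_{s^2}$ are bounded on $L_p$ and on $L_p(\omega)$.

Given a parabolic cube $Q$, take $\bar a$ from \eqref{osc} for the spatial cube
of $2Q$. Let $w\in\cH^1_s$ solve
\[
\bar Lw+\lambda w=\Div\big(1_{2Q}(F+(a-\bar a)Du)\big)+1_{2Q}f.
\]
Then $v:=u-w$ satisfies $\bar Lv+\lambda v=0$ in $2Q$, and $U\le\cE v+\cE w$.
Theorem \ref{thm_DK}, H\"older's inequality, and \eqref{osc} give the first
bound below, and Lemma \ref{lem_rh} then gives the second:
\begin{equation}\label{split}
\Big(\fint_{2Q}(\cE w)^s\Big)^{1/s}\le N\inf_{2Q}H,\qquad
\Big(\fint_Q(\cE v)^r\Big)^{1/r}\le N\inf_{2Q}(M_sU+H).
\end{equation}

Let $\delta\in(0,1)$ and $\tau>0$. The set
$\cO_\tau:=\{M_sU+\delta^{-1}H>\tau\}$ is open and has finite measure. It is
therefore the disjoint union of the maximal dyadic parabolic cubes $Q_j$ that it
contains. The parent of $Q_j$ contains a point at which $M_sU\le\tau$ and
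$H\le\delta\tau$. Applying \eqref{split} to the parent and using Chebyshev's
inequality, we get
\[
|Q_j\cap\{U>2\delta^{-1/r}\tau\}|
\le|Q_j\cap\{\cE w>\tau\}|+|Q_j\cap\{\cE v>\delta^{-1/r}\tau\}|
\le N\delta|Q_j|.
\]
Since $U\le M_sU$ almost everywhere, (W2) and summation over $j$ give
\[
\omega(\{U>2\delta^{-1/r}\tau\})\le N\delta^\kappa\omega(\cO_\tau).
\]
Multiply by $\tau^{p-1}$ and integrate. As $\kappa-p/r=\kappa/2$, we obtain
\[
\|U\|_{L_p(\omega)}^p\le N\delta^{\kappa/2}
\Big((1+\delta^{-p}\gamma^{\varepsilon p})\|U\|_{L_p(\omega)}^p
+\delta^{-p}\|G\|_{L_p(\omega)}^p\Big).
\]
The left-hand side is finite because $\omega$ is bounded. It remains to choose
$\delta$ with $N\delta^{\kappa/2}\le1/4$, and then $\gamma:=\delta^{1/\varepsilon}$.
\end{proof}

We return to the operator $P$ and the spaces of Section \ref{sec_apriori}.

\begin{lemma}\label{lem_large}
Let $p,q\in(1,\infty)$ and $[\omega]_{A_q}\le K_0$. There are $\gamma_0>0$ and
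$\Lambda_0\ge1$ such that the following holds under Assumption \ref{ass1}
$(\gamma_0)$. For $\Lambda\ge\Lambda_0$, the operator
$P+\Lambda a_0:\cY_p\to\bY_p^{-1}$ is bijective, and every $v\in\cY_p$ satisfies
\begin{equation}\label{large}
\|v\|_{\bY^1_{q,p,\omega}}\le N\|(P+\Lambda a_0)v\|_{\bY^{-1}_{q,p,\omega}},
\end{equation}
where the right-hand side may be infinite.
\end{lemma}

\begin{proof}
By (W3), it suffices to prove \eqref{large} for $q=p$. The definition of $A_p$
gives $[\min(\omega,n)]_{A_p}\le2^{p-1}[\omega]_{A_p}$, so by monotone
convergence we may assume that $\omega$ is bounded.

Write $(P+\Lambda a_0)v=X_iG_i+g$, using the minimal representation at each
time. The function $v_k:=\eta_kv$ satisfies
\begin{equation}\label{local}
a_0\partial_tv_k-X_i(a_{ij}X_jv_k)+\Lambda a_0v_k=X_iG^k_i+g^k,
\end{equation}
where
\begin{align*}
G_i^k&:=\eta_k(G_i-\hat e_iv)-a_{ij}vX_j\eta_k,\\
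g^k&:=\eta_k(g-e_iX_iv-e_0v)-(G_i-\hat e_iv+a_{ij}X_jv)X_i\eta_k.
\end{align*}
In particular,
\begin{equation}\label{error}
|G^k|+\Lambda^{-1/2}|g^k|
\le N1_{B_k}\big(|G|+\Lambda^{-1/2}|g|+|v|+\Lambda^{-1/2}|Xv|\big).
\end{equation}

Fix $k$ and introduce the coordinates
\[
z':=\frac{x'}{x_d^k},\qquad z_d:=\int_{x^k_d}^{x_d}\frac{a_0(\tau)}{\tau}\,d\tau.
\]
Let $\cD$ be the image of $B_k$. We have $d\mu=(x_d^k)^{d-1}a_0^{-1}dz$, and on
$B_k$
\[
X=JD_z,\qquad J:=\operatorname{diag}(x_d/x_d^k,\dots,x_d/x_d^k,a_0).
\]
Outside the range $2/3\le x_d/x_d^k\le4/3$, which contains $B_k$, we truncate
this ratio in $J$ to that range. In weak form, \eqref{local} becomes
\[
\partial_tv_k-\Div_z(a_0^{-1}JaJ\,D_zv_k)+\Lambda v_k
=\Div_z(a_0^{-1}JG^k)+a_0^{-1}g^k.
\]
The matrix $a_0^{-1}JaJ$ satisfies \eqref{ellip} with a constant depending on
$\nu$ and $K$.

To check \eqref{osc}, let $C$ be a cube of side $\ell$ that meets $\cD$. The map
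$x/x_d^k\mapsto z$ is bi-Lipschitz on $B_k/x_d^k$, uniformly in $k$. Hence the
preimage of $C\cap\cD$ lies in a ball $B$ with center in $B_k$ and radius
$\min(N\ell,2\rho_0/3)\,x_d^k$. Such a ball is admissible. The matrix
$\bar a:=a_0^{-1}J[a]_BJ$ depends only on $(t,z_d)$, and its $(d,d)$ entry is
$a_0[a_{dd}]$, so it is simple. Moreover,
\[
\int_{C\cap\cD}|a_0^{-1}JaJ-\bar a|\,dz
\le N(x_d^k)^{-d}\int_B|a-[a]_B|\,dx\le N\gamma_0|C|.
\]

For small $\gamma_0$, Lemma \ref{lem_flat} thus applies to every $v_k$, with
$\lambda=\Lambda$. Return to the variable $x$ and sum the $p$-th powers over
$k$. By \eqref{partition} and \eqref{error},
\[
\|v\|_{\bY^1_{p,p,\omega}}\le N\|(P+\Lambda a_0)v\|_{\bY^{-1}_{p,p,\omega}}
+N\Lambda^{-1/2}\|v\|_{\bY^1_{p,p,\omega}}.
\]
This gives \eqref{large} for large $\Lambda$. Finally, after adjusting
$\gamma_0$ and $\Lambda_0$, the estimate holds for $P+\Lambda a_0$ on $\cY_p$ and
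for its adjoint on $\cY_{p'}$. Hence $P+\Lambda a_0$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We treat $(i)$ and $(ii)$ together. In Steps 1--3 we show that
$A:=P+\lambda c_0$ maps $\cY_{q,p,\omega}$ bijectively onto
$\bY^{-1}_{q,p,\omega}$, that
\begin{equation}\label{goal}
\|v\|_{\bY^1_{q,p,\omega}}\le N\|Av\|_{\bY^{-1}_{q,p,\omega}}
\end{equation}
with $\Lambda$ comparable to $1+\lambda$, and that $A^{-1}$ is \emph{causal}: if
$h=0$ for $t<S$, then $A^{-1}h=0$ for $t<S$.

\textbf{1.} The a priori estimate for $p\ge2$.

Choose $\gamma_0,\lambda_0,\Lambda_0$ so that Lemma \ref{lem_zero} applies, and
Lemma \ref{lem_large} applies to both $(q,\omega)$ and $(p,1)$. Put
$\Lambda:=\lambda+\Lambda_0$. Let $V$ be measurable with
$\lambda/K\le V\le K\Lambda$, and let $v\in\cY_p$ and $h:=(P+V)v$. By Lemma
\ref{lem_large}, there is $v_1\in\cY_p$ with $(P+\Lambda a_0)v_1=h$. Then
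\[
(P+V)(v-v_1)=(\Lambda a_0-V)v_1,\qquad |\Lambda a_0-V|\le K\Lambda.
\]
Lemma \ref{lem_zero} gives $\|(v-v_1)(t)\|_p\le N\bM(\|v_1\|_p)(t)$. Let
$\|\cdot\|$ be the norm of $L_q(\bR,\omega\,dt;L_p(\mu))$. By (W1) and
\eqref{large},
\[
\sqrt\Lambda\|v\|\le N\sqrt\Lambda\|v_1\|\le N\|h\|_{\bY^{-1}_{q,p,\omega}}.
\]
Since $(P+\Lambda a_0)v=h+(\Lambda a_0-V)v$, a second use of \eqref{large} yields
\begin{equation}\label{apriori}
\|v\|_{\bY^1_{q,p,\omega}}
\le N\|h\|_{\bY^{-1}_{q,p,\omega}}+N\sqrt\Lambda\|v\|
\le N\|(P+V)v\|_{\bY^{-1}_{q,p,\omega}}.
\end{equation}
The same holds with $(p,1)$ in place of $(q,\omega)$.

\textbf{2.} Solvability for $p\ge2$.

The unweighted form of \eqref{apriori} holds uniformly for
$V=(1-\tau)\Lambda a_0+\tau\lambda c_0$, $\tau\in[0,1]$. By Lemma \ref{lem_large}
and the method of continuity, $A:\cY_p\to\bY^{-1}_p$ is bijective. Its inverse is
causal by Lemma \ref{lem_zero} with $g=0$.

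By Lemma \ref{lem_dense}, \eqref{apriori} extends to \eqref{goal} for all
$v\in\cY_{q,p,\omega}$. Given $h\in\bY^{-1}_{q,p,\omega}$, let $h_n$ be $h$ times
the indicator of $\{t:|t|+\|h(t)\|_{Y_p^{-1}}\le n\}$. Then $h_n\in\bY_p^{-1}$
and $h_n\to h$ in $\bY^{-1}_{q,p,\omega}$. By \eqref{apriori}, the solutions
$v_n\in\cY_p$ of $Av_n=h_n$ converge in $\cY_{q,p,\omega}$ to a solution of
$Av=h$. Causality passes to the limit.

\textbf{3.} The case $p<2$.

Apply Steps 1 and 2 to $A^*$ with $(q',p',\omega')$, in reversed time. Then $A^*$
is invertible, so $A$ is invertible and \eqref{goal} holds. If $h=0$ for $t<S$
and $\phi=0$ for $t>S$, then $(A^*)^{-1}\phi=0$ for $t>S$. Hence
$\langle\phi,A^{-1}h\rangle=\langle h,(A^*)^{-1}\phi\rangle=0$, which shows that
$A^{-1}$ is causal.

\textbf{4.} Conclusion.

Extend $F$ and $f$ by zero for $t\ge T$, let $v\in\cY_{q,p,\omega}$ solve
\eqref{new}, and restrict $u:=x_d^{-\sigma}v$ to $t<T$. By Lemma
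\ref{lem_dense}, $u\in\cH^1_{q,p,\theta,\omega}(T)$. Since $\sqrt\Lambda$ is
comparable to $1+\sqrt\lambda$, estimate \eqref{goal} gives \eqref{est}.

If $T=\infty$, uniqueness follows from \eqref{goal}. Let $T<\infty$, let
$u\in\bH^1(T)$ be a solution with $F=f=0$, and set $v:=x_d^\sigma u$. For $S<T$,
take a smooth $\chi(t)$ equal to $1$ for $t\le S$ and to $0$ for $t\ge(S+T)/2$.
Then $\chi v\in\cY_{q,p,\omega}$, and $A(\chi v)=a_0\chi'v$ vanishes for $t<S$.
By causality, $v=0$ for $t<S$. As $S$ is arbitrary, $u=0$.
\end{proof}

\begin{remark}
The Cauchy and elliptic problems of \cite{DR} reduce to Theorem \ref{thm} by the
usual arguments of \cite{K07}. For the Cauchy problem, extend the data by zero
and pass to $e^{-\lambda_0t}u$. This replaces $\lambda c_0$ by
$\lambda c_0+\lambda_0a_0$, which part $(i)$ allows for every $\lambda\ge0$. For
the elliptic problem, apply \eqref{goal} with $q=p$ and $\omega=1$ to
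$\chi(t/n)v(x)$, where $\chi\in C_c^\infty(\bR)$, and let $n\to\infty$. This
gives the estimate for the operator and for its adjoint, and hence solvability.
We do not treat the additional elliptic statement for $d=1$ in
\cite[Theorem 2.14 $(iii)$]{DR}.
\end{remark}

\end{document}
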